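\documentclass{amsproc}
\usepackage{amssymb}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cD}{{\mathcal D}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Moving averages and the spectral shift function]{Moving averages, the spectral shift function, and Pushnitski's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Pushnitski's identity between the two spectral shift
functions associated with the operator $d/dt+A(t)$. It consists in replacing
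$A(t)$ by its average over a long time interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Suppose that a path $A(t)$, $t\in\R$, of self-adjoint operators in a separable
Hilbert space $\cH$ runs from $A^-$ to $A^+$, and let
$$
D_A=\frac{d}{dt}+A(t)\quad\text{in } L^2(\R;\cH).
$$
For suitable paths with discrete spectra, the index of $D_A$ is given by the
spectral flow of the path; see \cite{RS}. Pushnitski \cite{P} discovered that
when $A'(t)$ is integrable in the trace norm, a much more precise statement holds,
with no restriction on the spectra: the spectral shift function of the pair
$D_AD_A^*$, $D_A^*D_A$ is an Abel transform of that of the pair $A^+$, $A^-$.
This note contains a direct proof of his theorem in its full generality.
The main tools are the resolvent identity and dominated convergence.

\subsection{Notation}
The trace class is $S_1$. We write $\tr$ for the trace in $\cH$ and $\Tr$ for the
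trace in $L^2$ spaces of vector-valued functions. The space of Bochner integrable
$S_1$-valued functions is $L^1(\R;S_1)$. An operator-valued function and the
operator of multiplication by it are denoted by the same letter.
For $u$ in the Sobolev space $W^1_2$ on $\R$ we put $\delta_tu=u(t)$. Since
$$
\norm{u(t)}^2\leq\norm{u}\,\norm{u'},\qquad
\norm{u(t)-u(s)}^2\leq\abs{t-s}\,\norm{u'}^2,
$$
the operators $\delta_t$ on $W^1_2$ are uniformly bounded and norm continuous in $t$.

\subsection{The spectral shift function}
We need only the existence of the spectral shift function and the Lifshits--Krein
formula for resolvents; see \cite[Chapter~8]{Ya}. For self-adjoint operators $T$,
$\wt T$ this formula reads
\begin{equation}
\Tr\bigl((T-z)^{-1}-(\wt T-z)^{-1}\bigr)
=\int_\R\frac{\xi(\lambda;\wt T,T)}{(\lambda-z)^2}\,d\lambda .
\label{a1}
\end{equation}
It will be used in two cases.

(i) If $\wt T-T\in S_1$, then $\xi(\cdot;\wt T,T)\in L^1(\R)$ and \eqref{a1} is valid
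for $z\in\C\setminus\R$.

(ii) If $T,\wt T\geq0$ and their resolvents differ by a trace class operator, then
$\xi(\cdot;\wt T,T)$ is normalised to vanish on $(-\infty,0)$, it is integrable with
the weight $(1+\lambda^2)^{-1}$, and \eqref{a1} is valid for $z\in\C\setminus[0,\infty)$.

\subsection{Main result}
Let $A^-$ be any self-adjoint operator in $\cH$, and let
\begin{equation}
A(t)=A^-+B(t),\qquad B(t)=\int_{-\infty}^tB'(s)\,ds,\qquad
B'=(B')^*\in L^1(\R;S_1).
\label{a2}
\end{equation}
This covers the setting of \cite{P}, where $B$ is also required to be differentiable
at every point: an everywhere differentiable function with an integrable derivative
is absolutely continuous. Put
$$
V=\int_\R B'(t)\,dt,\qquad A^+=A^-+V,\qquad L_r=A^-+rV\quad(0\leq r\leq1).
$$
The Fourier transform in $t$ and the spectral theorem for $A^-$ turn
$D_{A^-}=d/dt+A^-$ into multiplication by $ip+s$, with real variables $p$, $s$. So
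$D_{A^-}$ is a normal operator with the domain
$\cD=W^1_2(\R;\cH)\cap L^2(\R;\Dom A^-)$, and
\begin{equation}
\norm{D_{A^-}u}^2=\norm{D_{A^-}^*u}^2=\norm{u'}^2+\norm{A^-u}^2,\qquad u\in\cD.
\label{a3}
\end{equation}
Adding the bounded operator $B$, we see that $D_A$ is closed on $\cD$ and that its
adjoint is $-d/dt+A(t)$ on $\cD$. Let $H=D_A^*D_A$ and $\wt H=D_AD_A^*$.

\begin{theorem}[{\cite[Theorem~1.1]{P}}]\label{thm}
Let $A(t)$ satisfy \eqref{a2}. Then $(\wt H-z)^{-1}-(H-z)^{-1}\in S_1$ for all
$z\in\C\setminus[0,\infty)$. For almost every $\lambda>0$,
\begin{equation}
\xi(\lambda;\wt H,H)
=\frac1\pi\int_{-\sqrt\lambda}^{\sqrt\lambda}\frac{\xi(s;A^+,A^-)}{\sqrt{\lambda-s^2}}\,ds,
\label{a4}
\end{equation}
and the integral is absolutely convergent.
\end{theorem}

For the passage from this theorem to the index formula, see \cite[Section~2.3]{P}.

\subsection{The strategy of the proof}
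As in \cite{P}, the theorem is obtained by inverting a trace formula. We use the
following form of it.

\begin{proposition}\label{prp}
Let $A(t)$ satisfy \eqref{a2}. Then for every $m>0$,
\begin{equation}
\Tr\bigl((H+m^2)^{-1}-(\wt H+m^2)^{-1}\bigr)
=\frac12\int_0^1\tr\bigl(V(L_r^2+m^2)^{-3/2}\bigr)\,dr.
\label{a5}
\end{equation}
\end{proposition}

For $\dim\cH<\infty$ an equivalent formula is due to Callias \cite{Ca}; see also
\cite{BGGSS} for the scalar case. In \cite{P} it is derived from the Jost solutions
of a matrix Schr\"odinger equation and then extended by two successive approximations.
The generalisations in \cite{GLMST,CLPS} are reduced to the result of \cite{P} by
further approximations. For bounded $A(t)$, a proof through a reduction theory for
Fredholm determinants is given in \cite{CGPST}. Recently F\"urst and Kevo \cite{FK}
gave an independent, much longer proof by heat kernels, which allows for
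unbounded perturbations.

Our proof has two steps. First, the l.h.s.\ of \eqref{a5} is unchanged if $A$ is
replaced by its moving average
\begin{equation}
A_n(t)=A^-+\int_0^1B(t-nh)\,dh.
\label{a6}
\end{equation}
Second, for large $n$ the path $A_n$ is close to the constant $L_r$ near the
point $t=nr$. This produces the r.h.s.\ of \eqref{a5}.

The first step is an instance of the topological invariance of the regularised
Witten index, due to Gesztesy and Simon \cite{GS}; we prove what we need in
Lemma~\ref{l2}. The plan of combining such invariance with an adiabatic limit is also
known. The closest earlier work is that of Carey, Grosse and Kaad \cite{CGK}, who build
on \cite{BCPRSW}. They prove formulas of the type \eqref{a5} for paths $A_0+h(t)V$ with
$h$ smooth and $h'$ compactly supported. Their summability assumptions are designed for
differential operators, but they need all iterated commutators of $V$ with $\abs{A_0}$
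to be bounded, and they compute the limit by an abstract pseudodifferential calculus.

Two choices make the argument below short and allow it to work under \eqref{a2} alone.
One is to slow the path down by averaging instead of the dilation $A(t/n)$. The
difference $A_n-A$ is always integrable, while $A(t/n)-A(t)$ need not be, so no
preliminary approximation of the path is required. The other is to compare different
paths only through a first order system, in which they differ by a bounded operator.
Strong convergence is then enough to compute the limit, and neither the dimension of
$\cH$ nor the unboundedness of $A^-$ plays any role.

In Section~\ref{sec.b} we prove the trace class inclusion and deduce
Theorem~\ref{thm} from Proposition~\ref{prp}. The proposition is proved in
Section~\ref{sec.c}.

\section{Proofs}\label{sec.b}

\subsection{Trace class inclusions}
Fix $m>0$ and put $b=\sup_t\norm{B(t)}$. Let $\cF$ be the set of paths
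$F(t)=A^-+C(t)$ such that $C(t)$ is self-adjoint, $\norm{C(t)}\leq b$, and $C$ is an
indefinite integral of a function $F'\in L^1(\R;S_1)$. This set is convex and
translation invariant, and it contains $A$. For $F\in\cF$ define $D_F=d/dt+F(t)$ on
$\cD$ and
$$
R_F=(D_F^*D_F+m^2)^{-1},\qquad \wt R_F=(D_FD_F^*+m^2)^{-1}.
$$
We use the standard abstract Dirac operator (cf.\ \cite[Chapter~5]{Th})
$$
Q_F=\begin{pmatrix}m&D_F^*\\ D_F&-m\end{pmatrix}.
$$
It is self-adjoint on $\cD\oplus\cD$, and
$Q_F^2=(D_F^*D_F+m^2)\oplus(D_FD_F^*+m^2)$. Hence $G_F=Q_F^{-1}$ exists,
$\norm{G_F}\leq1/m$, and
\begin{equation}
G_F^2=\begin{pmatrix}R_F&0\\0&\wt R_F\end{pmatrix},\qquad
G_F=Q_FG_F^2=\begin{pmatrix}mR_F&D_F^*\wt R_F\\ D_FR_F&-m\wt R_F\end{pmatrix}.
\label{b1}
\end{equation}
By \eqref{a3}, $\norm{Q_{A^-}u}^2=\norm{u'}^2+\norm{A^-u}^2+m^2\norm{u}^2$. So for
$u=G_Ff$ we have
$$
\norm{u'}\leq\norm{Q_{A^-}u}\leq\norm{f}+b\norm{u}\leq(1+b/m)\norm{f}.
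$$
Thus $G_F$ and its diagonal blocks are bounded from $L^2$ to $W^1_2$, uniformly in $F$.
It follows that the operators $\delta_tG_F$, $\delta_tR_F$, $\delta_t\wt R_F$ on $L^2$
are norm continuous in $t$, and
\begin{equation}
\norm{\delta_tG_F},\ \norm{\delta_tR_F},\ \norm{\delta_t\wt R_F}\leq c
\qquad(t\in\R,\ F\in\cF),
\label{b2}
\end{equation}
where $c$ depends only on $m$ and $b$. Define the operators in $\cH$
$$
K_F(t)=(\delta_tR_F)(\delta_t\wt R_F)^*,\qquad \norm{K_F(t)}\leq c^2 .
$$

\begin{lemma}\label{l1}
For every $F\in\cF$ we have $R_F-\wt R_F\in S_1$ and
\begin{equation}
\Phi(F):=\Tr(R_F-\wt R_F)=2\int_\R\tr\bigl(F'(t)K_F(t)\bigr)\,dt.
\label{b3}
\end{equation}
\end{lemma}

\begin{proof}
For $u,v\in\cD$,
\begin{align*}
(D_F^*u,D_F^*v)-(D_Fu,D_Fv)&=-2(u',Fv)-2(Fu,v')\\
&=2\int_\R\bigl(F'(t)u(t),v(t)\bigr)\,dt.
\end{align*}
In the last step, the terms with $A^-$ cancel because $D_{A^-}$ is normal, and the terms
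with $C$ are integrated by parts. For $u=R_Ff$ and $v=\wt R_Fg$, the l.h.s.\ equals
$(u,g)-(f,v)=((R_F-\wt R_F)f,g)$. Therefore
$$
R_F-\wt R_F=2\int_\R(\delta_t\wt R_F)^*F'(t)(\delta_tR_F)\,dt.
$$
By \eqref{b2}, the integrand belongs to $L^1(\R;S_1)$. This proves the inclusion, and
cyclicity of the trace gives \eqref{b3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}
1. With $w=z+m^2$, the resolvent identity gives
$$
(H-z)^{-1}-(\wt H-z)^{-1}
=\bigl(I+w(\wt H-z)^{-1}\bigr)(R_A-\wt R_A)\bigl(I+w(H-z)^{-1}\bigr).
$$
So the first assertion follows from Lemma~\ref{l1}.

2. Put $\eta=\xi(\cdot;A^+,A^-)$. We need the Birman--Solomyak formula \cite{BS}:
\begin{equation}
\int_0^1\tr\bigl(Vf(L_r)\bigr)\,dr=\int_\R f(s)\eta(s)\,ds
\label{b4}
\end{equation}
for continuous $f$ vanishing at infinity. Here is a proof. Both sides are bounded
functionals of $f$ in the supremum norm, so their difference is $\int f\,d\nu$ with a
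finite measure $\nu$. For non-real $z$ we have
$\frac{d}{dr}(L_r-z)^{-1}=-(L_r-z)^{-1}V(L_r-z)^{-1}$. Integrating over $r$, taking traces and
using \eqref{a1}, we get \eqref{b4} for $f(s)=(s-z)^{-2}$. Hence
$\int(s-z)^{-1}d\nu(s)$ is constant in each half-plane. It tends to zero as
$z\to\pm i\infty$, so it vanishes identically, and $\nu=0$.

3. Denote the r.h.s.\ of \eqref{a4} by $\zeta(\lambda)$. The substitution
$\lambda=s^2+p^2$ shows that
$$
\frac1\pi\int_{s^2}^\infty\frac{d\lambda}{(\lambda+m^2)^2\sqrt{\lambda-s^2}}
=\frac2\pi\int_0^\infty\frac{dp}{(p^2+s^2+m^2)^2}=\frac1{2(s^2+m^2)^{3/2}}.
$$
Integrate this against $\abs{\eta(s)}\,ds$. By Tonelli's theorem, the integral in \eqref{a4}
converges absolutely for a.e.\ $\lambda>0$, and $\zeta(\lambda)(\lambda+m^2)^{-2}$ is
integrable. Now integrate against $\eta(s)\,ds$ and apply \eqref{b4}, \eqref{a5} and
\eqref{a1} in turn. For all $m>0$ we obtain
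$$
\int_0^\infty\frac{\zeta(\lambda)\,d\lambda}{(\lambda+m^2)^2}
=\frac12\int_\R\frac{\eta(s)\,ds}{(s^2+m^2)^{3/2}}
=\int_0^\infty\frac{\xi(\lambda;\wt H,H)\,d\lambda}{(\lambda+m^2)^2}.
$$
Repeated differentiation in $m^2$ at $m=1$ shows that the integrable function
$(\zeta(\lambda)-\xi(\lambda;\wt H,H))(\lambda+1)^{-2}$ annihilates all polynomials in
$(\lambda+1)^{-1}$. By the Weierstrass theorem it vanishes a.e., which is \eqref{a4}.
\qed

\section{Averaging argument}\label{sec.c}

\subsection{Changing the path}
Both lemmas of this subsection come from the resolvent identity for $Q_F$.

\begin{lemma}\label{l2}
If $F_0,F_1\in\cF$ and $F_1-F_0\in L^1(\R;S_1)$, then $\Phi(F_0)=\Phi(F_1)$.
\end{lemma}

\begin{proof}
For $r\in[0,1]$ put
$$
F_r=F_0+r(F_1-F_0),\qquad G_r=G_{F_r},\qquad
W=\begin{pmatrix}0&F_1-F_0\\F_1-F_0&0\end{pmatrix},
$$
so that $Q_{F_r}=Q_{F_0}+rW$. By \eqref{b2}, the operator
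$$
G_sWG_s=\int_\R(\delta_tG_s)^*W(t)(\delta_tG_s)\,dt
$$
is of trace class, with trace norm bounded uniformly in $s\in[0,1]$. Conjugation by the
unitary operator $\sign G_s$ takes it to $\abs{G_s}W\abs{G_s}$. The latter has zero
diagonal blocks, since $\abs{G_s}$ is block diagonal by \eqref{b1}. Hence
$\Tr(G_sWG_s)=0$. Now take the trace of the identity
$$
G_r-G_s=-(r-s)\,G_sWG_s+(r-s)^2\,G_rW\,(G_sWG_s).
$$
In view of \eqref{b1}, the result is
$$
m\bigl(\Phi(F_r)-\Phi(F_s)\bigr)=\Tr(G_r-G_s)=O\bigl((r-s)^2\bigr).
$$
So $\Phi(F_r)$ has zero derivative on $[0,1]$.
\end{proof}

\begin{lemma}\label{l3}
Let $F_n\in\cF$, let $L\in\cF$ be a constant path, and suppose that
$\norm{F_n(t)-L}\to0$ for each $t$. Then $K_{F_n}(0)\to\frac14(L^2+m^2)^{-3/2}$ in the
weak operator topology.
\end{lemma}

\begin{proof}
The multiplication operators $W_n=Q_L-Q_{F_n}$ have norms at most $2b$ and tend to zero
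strongly, by dominated convergence. Since $G_{F_n}-G_L=G_LW_nG_{F_n}$, we get
$$
(\delta_0G_{F_n})^*-(\delta_0G_L)^*=G_{F_n}W_n(\delta_0G_L)^*\to0\quad\text{strongly}.
$$
Passing to the diagonal blocks, we find that for all $x,y\in\cH$,
$$
(K_{F_n}(0)x,y)=\bigl((\delta_0\wt R_{F_n})^*x,(\delta_0R_{F_n})^*y\bigr)\to(K_L(0)x,y).
$$
Finally, put $\varkappa=(L^2+m^2)^{1/2}$. Then
$R_L=\wt R_L=(-d^2/dt^2+\varkappa^2)^{-1}$ is the convolution with
$(2\varkappa)^{-1}e^{-\varkappa\abs{t}}$, and so
\[
K_L(0)=\int_\R(2\varkappa)^{-2}e^{-2\varkappa\abs{t}}\,dt=\tfrac14\varkappa^{-3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prp}}
1. The moving average \eqref{a6} belongs to $\cF$, and
$A_n'(t)=\int_0^1B'(t-nr)\,dr$. Moreover,
$$
\int_\R\norm{A_n(t)-A(t)}_{S_1}dt
\leq\int_\R\int_{t-n}^t\norm{B'(s)}_{S_1}ds\,dt
=n\int_\R\norm{B'(s)}_{S_1}ds<\infty.
$$
So Lemmas~\ref{l2} and \ref{l1}, followed by the change of variable $t\mapsto t+nr$, give
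\begin{equation}
\Phi(A)=\Phi(A_n)=2\int_0^1\int_\R\tr\bigl(B'(t)K_{A_n}(t+nr)\bigr)\,dt\,dr.
\label{c1}
\end{equation}

2. Fix $t$ and $r$. Conjugating by a translation in $L^2(\R;\cH)$, we see that
$K_{A_n}(t+nr)=K_{F_n}(0)$, where
$$
F_n(\tau)=A_n(\tau+t+nr)=A^-+\int_0^1B\bigl(\tau+t+n(r-h)\bigr)\,dh.
$$
As $n\to\infty$, the last integrand tends in norm to $V$ for $h<r$ and to $0$ for $h>r$.
Hence $\norm{F_n(\tau)-L_r}\to0$ for each $\tau$, and Lemma~\ref{l3} yields
$$
K_{A_n}(t+nr)\to\tfrac14(L_r^2+m^2)^{-3/2}\quad\text{weakly}.
$$
These operators have norms at most $c^2$, and $B'(t)\in S_1$. Therefore the integrand in
\eqref{c1} tends to $\frac14\tr\bigl(B'(t)(L_r^2+m^2)^{-3/2}\bigr)$ and is dominated by
$c^2\norm{B'(t)}_{S_1}$. Letting $n\to\infty$ and recalling that $\int_\R B'(t)\,dt=V$, we
obtain \eqref{a5}.
\qed

\end{document}
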